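\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\re}{Re}
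\DeclareMathOperator{\im}{Im}

\title[Closed-loop equilibria with vanishing noise]{Closed-loop Nash equilibria with vanishing noise need not converge to the mean field game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under displacement semi-monotonicity, open-loop Nash equilibria converge to the mean field equilibrium however small the noise is. We show that this is false for closed-loop equilibria. We construct a symmetric game on the two-dimensional torus, with smooth costs independent of $N$, a uniformly convex Hamiltonian and i.i.d.\ initial states, whose first-order master equation has a smooth solution. In the unique mean field equilibrium nobody moves. Yet, along a sequence of $N$-player games with vanishing nondegenerate noise, the unique closed-loop Nash equilibrium transports the population over a fixed distance. We also show that smoothness of the master equation's solution does imply convergence when the noise intensity satisfies $\sigma_N N\log N\to\infty$. When players carry labels, this scale is optimal for every smooth uniformly convex Hamiltonian in dimension one.
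\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N$ players steer the diffusions
\begin{equation}\label{dyn}
dX^i_t=\alpha^i_t\,dt+\sqrt{2\sigma}\,dB^i_t,\qquad i=1,\dots,N,
\end{equation}
where the $B^i$ are independent Brownian motions and the initial states are i.i.d.\ with law $m_0$. The cost of player $i$ is
\begin{equation}\label{cost}
\E\bigg[\int_0^T\Big(L(\alpha^i_t)+F(t,X^i_t,m^N_{\bX_t})\Big)dt+G(X^i_T,m^N_{\bX_T})\bigg],
\qquad m^N_{\bx}=\frac1N\sum_{j=1}^N\delta_{x^j}.
\end{equation}
If $N\to\infty$ and $\sigma=\sigma_N\to0$, the theory of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC} predicts that equilibria approach a solution of the first-order mean field game.

For open-loop controls the prediction is well supported. In particular, Jackson and Tangpi \cite{JT} proved quantitative convergence with no ellipticity at all. In the setting above their structural condition is
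\begin{equation}\label{semi}
C_L+T(C_G\wedge0)+\tfrac12T^2(C_F\wedge0)>0,
\end{equation}
where $C_L$ is the convexity constant of $L$ and $C_F,C_G$ are the displacement monotonicity constants of $F,G$. For closed-loop controls, where players react to one another's states, the convergence theorems of \cite{CDLL,Lacker} use nondegenerate noise. This paper asks whether that is a limitation of the proofs.

With $\sigma=0$ the question is not well posed, because threats can sustain many equilibria \cite{BCR}. For $\sigma>0$ a smooth solution of the Nash system gives the only closed-loop equilibrium. So the question is whether this distinguished equilibrium converges to the mean field equilibrium (MFE) as $N\to\infty$ and $\sigma\to0$, at least when the master equation has a smooth solution.

\subsection{Our results}

\subsubsection*{Failure of convergence}
The answer is no. Theorem \ref{thm:main} gives a game \eqref{dyn}--\eqref{cost} on $\T^2$, with $C^\infty$ data independent of $N$, for which \eqref{semi} holds, the master equation has a smooth solution, and the MFE is unique from every initial measure. The MFE from $m_0$ is the constant flow. Nevertheless, along a subsequence the unique closed-loop equilibrium satisfies
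\[
\bP\big[\cW_1(m^N_{\bX_{T/2}},m_0)\ge c\big]\longrightarrow1
\]
for some $c>0$. Such a game exists for every sequence $\sigma_N>0$ that decays fast enough.

\subsubsection*{How much noise is enough}
Theorem \ref{thm:conv} shows that if the first-order master equation has a smooth solution $U$, then the solution $u$ of the Nash system satisfies
\[
|u^i(t,\bx)-U(t,x^i,m^N_\bx)|\le C\Big(\sigma+\frac1N\Big)\exp\Big(\frac{C}{N\sigma}\Big)
\]
as soon as the right side is at most one. The same bound holds for the controls. Hence convergence holds if $\sigma_N\to0$ and $\sigma_NN\log N\to\infty$.

\subsubsection*{The critical scale}
That estimate also covers players who carry labels, as in graphon games. In this class the scale $1/(N\log N)$ is optimal. By Theorem \ref{thm:sharp}, convergence of the values can fail for any sequence with $\sigma_NN\log N\to0$, even for $L(a)=a^2/2$.

\subsection{Comparison with the literature}

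Open-loop convergence for first-order games is due to Fischer and Silva \cite{FS}. Rates with degenerate or controlled noise are in \cite{JT,BH}. For closed-loop equilibria with fixed $\sigma>0$, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} showed that a smooth solution of the master equation implies convergence, and Lacker \cite{Lacker} showed that all limit points are weak MFE. The master equation itself does not need noise. See \cite{GS,Mayorga} for short horizons and \cite{GM,BMM} for displacement monotone data. Theorem \ref{thm:main} shows that these results cannot be turned into a closed-loop convergence theorem that is uniform in the noise.

The closest positive results are those of Cirant and Redaelli \cite{CR} and Cirant, Jackson and Redaelli \cite{CJR}. They prove dimension-free bounds for Nash systems under semi-monotonicity, and obtain joint limits in which the noise vanishes, but not too fast. Theorem \ref{thm:conv} is a result of the same kind. It uses the ansatz of \cite{CDLL} together with dimension-free estimates in the spirit of \cite{CR,CJR}. Our counterexamples show that a lower bound on the noise is necessary.

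On the negative side, Bressan and Shen \cite{BS} observed that first-order Nash systems need not be hyperbolic, and that their Cauchy problem is then linearly unstable. This instability is our starting point. It does not by itself contradict convergence, since its growth could stop at an amplitude that vanishes with $N$. Cardaliaguet and Rainer \cite{CRa} found limits outside the mean field game using punishment strategies in an ergodic game. Here the horizon is finite, and the equilibrium is exact, Markovian and unique.

We borrow three further ideas. The expansion in Section \ref{sec:main} is a form of nonlinear geometric optics \cite{JMR}. Absorbing the errors of a sequence of approximate solutions into one smooth coefficient goes back to counterexamples to unique continuation \cite{Plis}. The reduced equation of Section \ref{sec:labels} is of the type introduced by Sivashinsky \cite{Siv}, and we treat it by a standard amplitude expansion.

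\subsection{Proof strategy and the role of the noise}

Linearize the Nash system around $U(t,x^i,m^N_\bx)$. The equations for the errors $w^i$ are coupled by the term
\[
\frac1N\sum_jD_mU(t,x^i,m^N_\bx,x^j)\cdot D^2H\,D_jw^j .
\]
On a collective wave $\exp(\ii\lambda\sum_jx^j_1)$ this term can produce growth at a rate of order $\lambda$, while the noise damps at rate $\sigma N\lambda^2$. The best amplification is thus $\exp(c/(N\sigma))$. Smooth costs can excite the wave with any amplitude that is smaller than all negative powers of $N\lambda$. This explains the scale $1/(N\log N)$.

The difficulty is to follow the wave until the controls have size one. The transport term of the Nash system then has size $N$, and the effort cost is no longer negligible. We split the population into three groups whose oscillations sum to zero, which removes the large transport term. We choose $L$ so that oscillating in the first coordinate produces a drift in the second, and $G$ so that this drift exactly repays the group's effort. The leading-order equation then has a plane wave solution of any small amplitude. We localize this wave in space and time, correct it to arbitrary order, and absorb the remaining error into $F$.

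\subsection{Outline of the paper}

Section \ref{sec:results} contains the definitions and statements. Sections \ref{sec:main} and \ref{sec:conv} prove Theorems \ref{thm:main} and \ref{thm:conv}. Section \ref{sec:labels} proves Theorem \ref{thm:sharp}. The appendix recalls the short-time theory of the master equation.

\section{Preliminaries and main results}\label{sec:results}

\subsection{Notation and calculus on the space of measures}

We write $\T=\R/2\pi\mathbb Z$ and identify functions on $\T^d$ with periodic functions on $\R^d$. The space $\cP(\T^d)$ carries the distance $\cW_1$. For functions of $\bx=(x^1,\dots,x^N)$, $D_j$ is the gradient in $x^j$, and $D$, $\Delta$ are the full gradient and Laplacian. The imaginary unit is $\ii$.

The Lions derivative \cite[Chapter 5]{CD} is denoted $D_m\Psi(m,v)$, so that $D_j[\Psi(m^N_\bx)]=N^{-1}D_m\Psi(m^N_\bx,x^j)$. A function of $(t,x,m)$ is \emph{smooth} if all its iterated derivatives in $t$, $x$, $m$ and the new variables $v$ exist and are jointly continuous. We let $\|\Psi\|_k$ be the sum of the sup norms of the derivatives of order at most $k$. The function $G$ is $C_G$-displacement monotone if
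\[
\E\big[(D_xG(X,\mathrm{Law}\,X)-D_xG(X',\mathrm{Law}\,X'))\cdot(X-X')\big]\ge C_G\,\E|X-X'|^2
\]
for all square-integrable $X,X'$. This always holds with $C_G=-C\|G\|_2$.

\begin{assumption}\label{ass}
The function $H:\R^d\to\R$ is smooth, with $C^{-1}I\le D^2H\le CI$, and $L(a)=\sup_p(-a\cdot p-H(p))$. The costs $F$ and $G$ are smooth, with $(x,m)\in\T^d\times\cP(\T^d)$.
\end{assumption}

We set $\Lambda(p)=p\cdot DH(p)-H(p)=L(-DH(p))$.

\subsection{The stochastic differential games}

\subsubsection{The $N$-player game}
A closed-loop strategy is a bounded progressively measurable function of the path of $\bX$. Equation \eqref{dyn} is solved in law by Girsanov's theorem. A Nash equilibrium is a tuple of strategies from which no player can profitably deviate. The Nash system is
\begin{equation}\label{nash}
\partial_tu^i+\sigma\Delta u^i+\Lambda(D_iu^i)-\sum_{j=1}^NDH(D_ju^j)\cdot D_ju^i+F(t,x^i,m^N_\bx)=0,
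\end{equation}
with $u^i(T,\bx)=G(x^i,m^N_\bx)$.

For fixed $N$ and $\sigma>0$ this is a semilinear heat system, and we use two standard consequences of Duhamel's formula. First, a smooth solution exists near $T$ and continues as long as $Du$ is bounded. Second, if a smooth solution exists on $[0,T]$, then one exists for every smooth running cost close enough to $F$ in sup norm, and $Du$ depends continuously on the cost in sup norm.

We also record a standard fact about uniqueness.

\begin{lemma}\label{lem:unique}
Let $u$ be a smooth solution of \eqref{nash} with bounded first and second space derivatives. Then $\alpha^i=-DH(D_iu^i(t,\bX_t))$ is a closed-loop Nash equilibrium, and every closed-loop Nash equilibrium agrees with it almost everywhere.
\end{lemma}

\begin{proof}
The first claim is the usual verification argument. Let $\beta$ be any equilibrium and $Y^i$ the conditional remaining cost of player $i$. By martingale representation,
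\[
dY^i=-(L(\beta^i)+F)\,dt+\sqrt{2\sigma}\sum_jZ^{ij}\cdot dB^j .
\]
If player $i$ switches to $\beta'$, Girsanov's theorem shows that her cost changes by
\[
\E'\int_0^T\big(L(\beta')+\beta'\cdot Z^{ii}-L(\beta^i)-\beta^i\cdot Z^{ii}\big)dt,
\]
where $\E'$ refers to an equivalent measure. Take $\beta'=-DH(Z^{ii})$ on $\{|Z^{ii}|\le R\}$ and $\beta'=\beta^i$ elsewhere. As $R$ is arbitrary, we get $\beta^i=-DH(Z^{ii})$.

Now $Y^i-u^i(t,\bX_t)$ vanishes at $T$ and has martingale integrands $\sqrt{2\sigma}(Z^{ij}-D_ju^i)$. Its drift is bounded by $C\sum_j|\beta^j-\alpha^j|\le C\sum_j|Z^{jj}-D_ju^j|$. The usual $L^2$ estimate for backward SDEs gives $Z^{ij}=D_ju^i$.
\end{proof}

\subsubsection{The mean field game}
An MFE from $m_0$ is the flow of marginals $(m_t)$ of a measure on paths that has initial marginal $m_0$ and is concentrated on minimizers of
\[
\int_0^T\big(L(\dot x_t)+F(t,x_t,m_t)\big)dt+G(x_T,m_T)
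\]
for their starting points. The master equation is
\begin{equation}\label{master}
\partial_tU-H(D_xU)-\int D_mU(t,x,m,v)\cdot DH(D_xU(t,v,m))\,m(dv)+F=0,\qquad U(T)=G .
\end{equation}

\subsection{Main results}

\subsubsection{Failure of convergence}

\begin{theorem}\label{thm:main}
Let $d=2$. There exist $H$ and $G$ as in Assumption \ref{ass}, a measure $m_0$ with smooth density, numbers $T,c>0$ and a positive sequence $\bar\sigma_N\to0$ with the following property. For every sequence $0<\sigma_N\le\bar\sigma_N$ there is a smooth $F$ such that:
\begin{enumerate}
\item[(i)] condition \eqref{semi} holds and \eqref{master} has a smooth solution;
\item[(ii)] the MFE is unique from every initial measure, and the MFE from $m_0$ is $m_t\equiv m_0$;
\item[(iii)] along a subsequence $N\to\infty$, the system \eqref{nash} with $\sigma=\sigma_N$ has a smooth solution, and the unique closed-loop Nash equilibrium satisfies
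\[
\bP\big[\cW_1(m^N_{\bX_{T/2}},m_0)\ge c\big]\to1 .
\]
\end{enumerate}
Moreover, $F$ can be taken arbitrarily small in any given norm $\|\cdot\|_k$.
\end{theorem}

\begin{remark}
Viewed as periodic data on $\R^2$, this game satisfies the hypotheses of the constant volatility theorem of \cite{JT}. The failure is therefore caused only by the information available to the players.
\end{remark}

\subsubsection{Convergence above the critical scale}

\begin{theorem}\label{thm:conv}
Let Assumption \ref{ass} hold and let $U$ be a smooth solution of \eqref{master}. There is a constant $C$ such that, whenever $0<\sigma\le1$ and
\[
\omega:=C\Big(\sigma+\frac1N\Big)\exp\Big(\frac C{N\sigma}\Big)\le1,
\]
the system \eqref{nash} has a smooth solution on $[0,T]$, and for all $i,t,\bx$,
\[
|u^i(t,\bx)-U(t,x^i,m^N_\bx)|+|D_iu^i(t,\bx)-D_xU(t,x^i,m^N_\bx)|\le\omega .
\]
In particular, this error tends to zero if $\sigma_N\to0$ and $\sigma_NN\log N\to\infty$.
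\end{theorem}

The field $DH(D_xU)$ is Lipschitz in $(x,m)$. In that regime, Gronwall's inequality therefore gives convergence of $m^N_{\bX_t}$ to the MFE generated by $U$.

\subsubsection{Labelled players}
Give player $i$ a fixed label $\theta_i\in\T$, and let $m^N_\bx$ now be the empirical measure of the pairs $y^i=(x^i,\theta_i)$. We allow a smooth $F(t,y,m)$ over $E=\T^d\times\T$, and terminal costs
\begin{equation}\label{labelG}
G(y,m)=G_0(y,m)+\int K(\theta,\theta')\cdot x'\,m(dx',d\theta'),
\end{equation}
with $G_0$ smooth over $E$ and $K$ smooth. Positions now lie in $\R^d$, and all position derivatives of the data are periodic. In \eqref{master}, $D_x$ and $D_m$ act on positions only. A smooth solution means the linear term in \eqref{labelG} plus a smooth function over $E$. We prove Theorem \ref{thm:conv} in this generality, with $C$ independent of the labels.

\begin{theorem}\label{thm:sharp}
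Let $d=1$, $T>0$, $F=0$ and $\theta_i=2\pi i/N$. Let $H$ be as in Assumption \ref{ass}, normalized by $H(0)=H'(0)=0$ and $H''(0)=1$. Suppose that $\sigma_N>0$ and $\sigma_NN\log N\to0$. Then there are $c>0$ and a cost $G=G(\theta,m)$ of the form \eqref{labelG} such that:
\begin{enumerate}
\item[(i)] $U=G$ solves \eqref{master}, and in the unique MFE every player uses the control $0$;
\item[(ii)] for all large $N$, the system \eqref{nash} with $\sigma=\sigma_N$ has a smooth solution with periodic gradient, and $u^i(0,\bx)\ge U(0,y^i,m^N_\bx)+c$ for all $i$ and $\bx$;
\item[(iii)] if $H'''(0)\ne0$, then for large $N$ the equilibrium controls satisfy $\big|\int_0^TN^{-1}\sum_i\alpha^i_t\,dt\big|\ge c$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
Without labels we do not locate the threshold, because the sequence $\bar\sigma_N$ in Theorem \ref{thm:main} is not explicit. The Hamiltonian in that theorem is not quadratic, and we do not claim that its costs are Lasry--Lions monotone.
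\end{remark}

\section{Proof of the non-convergence result}\label{sec:main}

\subsection{The data}

For small $r>0$, choose $H$ as in Assumption \ref{ass} with
\[
H(p)=\frac{p_1^2}{2(1-p_2)}+\frac{p_2^2}2\quad\text{and}\quad|DH(p)|\le1\qquad\text{for }|p|\le r .
\]
This is possible because the formula differs from $|p|^2/2$ by $O(|p|^3)$. Write $DH=(H_1,H_2)$. For $|p|\le r$,
\begin{equation}\label{Hid}
H_1=\frac{p_1}{1-p_2},\qquad H_2=\tfrac12H_1^2+p_2,\qquad\Lambda=\tfrac12H_1^2+\tfrac12p_2^2 .
\end{equation}
The important point is that $\Lambda-H_2$ does not depend on $p_1$.

Let $O_a$, $a\in\mathbb Z/3\mathbb Z$, be open squares with disjoint closures in $(0,2\pi)^2$, and let $O=\bigcup_aO_a$. Fix the following smooth functions:
\begin{itemize}
\item cutoffs $\chi_a$ with disjoint supports, equal to one on $O_a$;
\item a map $\iota:\T^2\to\R^2$ with $\iota(x)=x$ on $O$;
\item a positive function $g$ with $g(s)=1/s$ for $s\ge1/4$.
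\end{itemize}
Let $J$ be the antisymmetric matrix given by $(Jz)_a=z_{a+1}-z_{a-1}$. With $\mu_a=\int\chi_a\,dm$, set
\[
G(x,m)=\sum_a\chi_a(x)\Big[g(\mu_a)\int\chi_a\iota_2\,dm+\sum_bJ_{ab}\,g(\mu_b)^{1/2}\int\chi_b\iota_1\,dm\Big].
\]

Let $m_0$ have a smooth density with compact support in $O$, and $m_0(O_a)=1/3$. Fix $T$ so small that Proposition \ref{prop:short} applies and \eqref{semi} holds whenever $\|F\|_2\le1$. We also require that the support of $m_0$ be at distance more than $2T$ from $O^c$.

A \emph{group translation} moves the points of each $O_a$ by one vector of length at most $T$, depending on $a$. Let $\cM$ be the set of images of $m_0$ under group translations. It is a compact set of measures with uniformly bounded densities.

Call a smooth $F$ \emph{admissible} if $\|F\|_2\le1$ and there is an open neighbourhood $\cG$ of $\cM$ such that $F(t,x,m)=0$ whenever
\begin{equation}\label{good}
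x\in O,\qquad m\in\cG,\qquad m(O)=1 .
\end{equation}
We always shrink $\cG$ so that $\mu_a>1/4$ on it.

\subsection{Technical lemmas}

For smooth $\Psi(t,x,m)$, put $\Psi^i=\Psi(t,x^i,m^N_\bx)$. The left side of \eqref{nash}, evaluated on $(\Psi^i)$, equals $(\mathcal N[\Psi]+F)(t,x^i,m^N_\bx)$. Here, with $\pi(v)=D_x\Psi(t,v,m)+N^{-1}D_m\Psi(t,v,m,v)$,
\begin{align*}
\mathcal N[\Psi]={}&\partial_t\Psi+\Lambda(\pi(x))-DH(\pi(x))\cdot D_x\Psi-\int DH(\pi(v))\cdot D_m\Psi(v)\,m(dv)\\
&+\sigma\Big[\Delta_x\Psi+\frac2N(\mathrm{div}_xD_m\Psi)\big|_{v=x}+\int\Big(\mathrm{div}_vD_m\Psi(v)+\frac1N\mathrm{tr}\,D_{mm}\Psi(v,v)\Big)m(dv)\Big].
\end{align*}

\begin{lemma}\label{lem:slow}
Let $F$ be admissible and let $U$ be given by Proposition \ref{prop:short}. Set
\[
q=\frac1N\sum_a\chi_a(x)g(\mu_a),\qquad\Psi=U+(T-t)\big(\tfrac12q^2-q\big).
\]
On the set \eqref{good} we have $U=G$ and $\mathcal N[\Psi]+F=0$. Moreover $\|\mathcal N[\Psi]+F\|_k\le C_{k,F}(\sigma+1/N)$ for every $k$.
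\end{lemma}

\begin{proof}
On \eqref{good} we have $D_xG=D_xF=0$. Since $DH(0)=0$, the constant paths solve \eqref{char} for starting points in $O$. By uniqueness, $U=G$ on \eqref{good}. The derivatives of $U$ and $G$ at points $v\in O$ then agree as well.

On this set $D_m\Psi(v)=(0,1/\mu_a)$ for $x,v\in O_a$. Hence $\pi=(0,q)$, $DH(\pi)=(0,q)$ and $\Lambda(\pi)=q^2/2$. For $x$ and $v$ in different squares, the second component of $D_m\Psi(v)$ is zero. So the first integral in $\mathcal N[\Psi]$ equals $q$. The second-order terms vanish, and $\partial_t\Psi=q-q^2/2$. Thus $\mathcal N[\Psi]=0$.

The last claim follows by subtracting \eqref{master} and using the smoothness of $U$.
\end{proof}

A family $(f^i(t,\bx))_{i\le N}$ is \emph{equivariant} if permuting the points permutes the $f^i$ in the same way.

\begin{lemma}\label{lem:extend}
Let $\cK\subset(\T^2)^N$ be a compact, permutation invariant set of configurations of distinct points. Let $(f^i)$ be smooth, equivariant and supported in $[0,T]\times\cK$. Then there is a smooth $R(t,x,m)$, vanishing for $m$ in a neighbourhood of $\cM$, such that
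\[
R(t,x^i,m^N_\bx)=f^i(t,\bx)\quad\text{for all }i,t,\bx,\qquad\|R\|_k\le C_{k,\cK}\|f\|_{C^k}.
\]
\end{lemma}

\begin{proof}
By a finite symmetric partition of unity, we may assume that $f$ is supported in the permutations of a product $\prod_jB(z^j,\delta)$. We may take $\delta$ so small that the balls $B(z^j,4\delta)$ are disjoint and have mass less than $1/(4N)$ under every element of $\cM$.

Let $\phi_j$ equal one on $B(z^j,2\delta)$ and be supported in $B(z^j,3\delta)$. Let $0\le\tilde\phi_j\le1$ equal one on $B(z^j,\delta)$ and be supported in $B(z^j,2\delta)$. Let $\vartheta$ be smooth, with $\vartheta(1)=1$ and $\vartheta=0$ on $(-\infty,1/2]$. Set
\[
\hat x^j(m)=z^j+N\int(v-z^j)\phi_j(v)\,m(dv),\qquad
R=\sum_i\phi_i(x)f^i(t,\hat\bx(m))\prod_j\vartheta\Big(N\int\tilde\phi_j\,dm\Big).
\]
The product vanishes near $\cM$. For $m=m^N_\bx$ it is nonzero only if each $B(z^j,2\delta)$ contains exactly one point, and then $\hat\bx(m)$ lists the points. It equals one if $\bx$ is a permutation of a point of $\prod_jB(z^j,\delta)$. This proves the identity. The bound follows from the chain rule.
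\end{proof}

\subsection{An oscillating approximate solution}

For $\bx\in O^N$, say that player $i$ belongs to group $a$ if $x^i\in O_a$. Let $n_a$ be the size of group $a$ and $\langle\cdot\rangle_a$ the average over it. Suppose $m^N_\bx\in\cG$. By Lemma \ref{lem:slow}, for $i$ in group $a$ and $j$ in group $b$,
\[
D_j\Psi^i=(0,1/n_a)\quad\text{if }a=b,\qquad D_j\Psi^i=\big(J_{ab}/\sqrt{Nn_b},0\big)\quad\text{if }a\ne b .
\]
For $u^i=\Psi^i+w^i$, the left side of \eqref{nash} at such $\bx$ is therefore
\begin{equation}\label{Q}
\begin{split}
\cQ^i(w)={}&\partial_tw^i+\sigma\Delta w^i+\Lambda(p^i)-\langle H_2(p)\rangle_a-\frac1{2n_a^2}+\frac1{n_a}\\
&-\sum_bJ_{ab}\sqrt{n_b/N}\,\langle H_1(p)\rangle_b-\sum_jDH(p^j)\cdot D_jw^i,
\end{split}
\end{equation}
where $p^j=(0,1/n_b)+D_jw^j$ for $j$ in group $b$. The operator $\cQ$ does not depend on $F$, and $\cQ(0)=0$.

\begin{proposition}\label{prop:wave}
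There is $c>0$ and, for each large $N$, a number $\eta_N>0$ and a set $\cK_N\subset O^N$ as in Lemma \ref{lem:extend}, with $\sup_{\bx\in\cK_N}\mathrm{dist}(m^N_\bx,\cM)\to0$, such that the following holds. Given $N$, $k$ and $\eta>0$, for every small enough $\sigma>0$ there is a smooth equivariant $w$, supported in $[0,T)\times\cK_N$, with these properties:
\begin{enumerate}
\item[(a)] $\|\cQ(w)\|_{C^k}\le\eta$.
\item[(b)] If the players use Lipschitz feedbacks $-DH(\pi^i(t,\bx))$ with $|\pi^i-p^i|\le\eta_N$ on $[0,T]\times\cK_N$, then $\bP[\cW_1(m^N_{\bX_{T/2}},m_0)\ge c]\ge1-o(1)$, where $o(1)$ depends only on $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1 - Localization.}
The initial states are almost surely distinct and their empirical measure tends to $m_0$. So there is a compact symmetric set of configurations of distinct points of $\operatorname{supp}m_0$, of probability $1-o(1)$, on which $\cW_1(m^N_\bx,m_0)=o(1)$. Let $\cK'$ be the union of its group translates. It is again a compact set of configurations of distinct points. Let $\cK''$ and $\cK_N$ be its closed $\delta_N$- and $2\delta_N$-neighbourhoods, with $\delta_N$ so small that $\cK_N$ has the stated properties.

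Fix smooth functions $\psi,\chi$ of $(t,\bx)$, symmetric and with values in $[0,1]$, such that:
\begin{itemize}
\item $\psi=0$ on $[0,T/2]\times\cK''$;
\item $\chi=1$ near the closure of $\{\psi<1\}$;
\item $\chi$ is supported in $[0,T)\times\cK_N$.
\end{itemize}
From now on $N$ is fixed, and constants may depend on it. For each triple $(n_a)$ with all $n_a>N/4$, we work on one box $\mathcal O=\prod_i\overline{O_{a(i)}}$ and respect the permutations within groups. The other boxes are then determined by equivariance.

\medskip\noindent
\textit{Step 2 - The plane wave.}
Put
\[
h_a=(1-1/n_a)^{-1},\qquad\xi_a=\sqrt{N/(n_ah_a)}\le2,\qquad\Gamma_{ab}=J_{ab}\sqrt{h_b}.
\]
The matrix $\Gamma$ is similar to a nonzero real antisymmetric matrix, so its eigenvalues are $0,\pm\ii\nu$ with $\nu>0$. Its columns sum to zero. Choose $\zeta\in\mathbb C^3$ with $\Gamma\zeta=\ii\nu\zeta$. Then $l_a=\sqrt{h_a}\,\bar\zeta_a$ is a left eigenvector for $\ii\nu$. After normalizing $\zeta$,
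\begin{equation}\label{eig}
\sum_a\zeta_a=0,\qquad\sum_al_a\zeta_a=1,\qquad\sum_al_a\bar\zeta_a=0 .
\end{equation}
No $\zeta_a$ vanishes, since otherwise $\zeta$ would be a multiple of a real vector. Hence $\kappa_a:=l_a\zeta_a>0$.

Let $\varphi(\bx)=\sum_j\xi_{a(j)}x^j_1$ and define $\eps$ by $\sigma|D\varphi|^2=\nu\eps$. We look for $w^i=\eps W_i(t,\bx,\varphi/\eps)$, where $W_i(t,\bx,y)$ is real and $2\pi$-periodic in $y$. Primes denote $\partial_y$. Then
\[
D_jw^i=(\xi_{a(j)}W_i',0)+\eps D_jW_i .
\]
Thus $\cQ(w)$ is the value at $y=\varphi/\eps$ of an expression $\cQ_\eps(W)$ that depends smoothly on $\eps$ and on the derivatives of $W$. By \eqref{Hid} and \eqref{Q}, as long as $|p^j|<r$,
\begin{equation}\label{Q0}
\cQ_0^i(W)=\nu W_i''+\tfrac12h_a^2\xi_a^2\big((W_i')^2-\langle(W')^2\rangle_a\big)-NW_i'\sum_b\langle W'\rangle_b-\sum_b\Gamma_{ab}\langle W'\rangle_b .
\end{equation}

For a parameter $M\ge1$, let $\rho=\rho_0e^{-M\psi(t,\bx)}$ with $\rho_0=r/4$. For $i$ in group $a$, define
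\[
W^0_i=\Phi_a:=\rho\,\re(\zeta_ae^{\ii y}).
\]
For $W=W^0$ the second term in \eqref{Q0} vanishes because $W^0$ is constant on groups. The third vanishes by \eqref{eig}. The first and last cancel because $\Gamma\zeta=\ii\nu\zeta$. So $\cQ_0(W^0)=0$.

Call a family of smooth functions of $(t,\bx,y)$, indexed by $M$, \emph{tame} if each of its $C^k$ norms grows at most polynomially in $M$. Call it \emph{slow} if it is tame and independent of $y$. Let $\fA$ be the set of families $s+\rho f$ with $s$ slow and $f$ tame. Then $\fA$ is an algebra closed under differentiation, and it contains every smooth function of $(\Phi_a')_a$.

\medskip\noindent
\textit{Step 3 - The linearized equation.}
The linearization of $\cQ_0$ at $W^0$ is
\[
(\cL V)_i=\nu V_i''+h_a^2\xi_a^2\Phi_a'\,(V_i-\langle V\rangle_a)'-N\Phi_a'\sum_b\langle V'\rangle_b-\sum_b\Gamma_{ab}\langle V'\rangle_b .
\]
For $f\in\fA^N$ define
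\[
\mathcal C(f)=\sum_al_a\,\frac1{2\pi}\int_0^{2\pi}\langle f\rangle_a\,e^{-\ii y}\,dy .
\]
This is $\rho$ times a complex slow function. We claim that \emph{if $\mathcal C(f)=0$, then $\cL V-f$ is slow for some $V\in\fA^N$.} Multiplication by $\rho$ commutes with $\cL$, so it suffices to find a tame $V$ for tame $f$. All equations in this step are modulo slow functions.

The deviations $\tilde V_i=V_i-\langle V\rangle_a$ must solve
\[
\nu\big(\beta\,\tilde V_i'\big)'=\beta\,\big(f_i-\langle f\rangle_a-s_i\big),\qquad\beta=\exp(h_a^2\xi_a^2\Phi_a/\nu),
\]
with $s_i$ slow. Choose $s_i$ so that the right side has mean zero in $y$. Two integrations then give a unique periodic solution of mean zero. It is tame. The solution operator is linear and is the same throughout the group, so $\langle\tilde V\rangle_a=0$.

The averages $\bar V_a=\langle V\rangle_a$ must solve
\begin{equation}\label{avg}
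\nu\bar V_a''-(\Gamma\bar V')_a=\langle f\rangle_a+N\Phi_a'\Sigma',\qquad\Sigma=\sum_b\bar V_b .
\end{equation}
Summing over $a$ gives $\nu\Sigma''=\sum_a\langle f\rangle_a$. We use this to define $\Sigma$, and then solve the first equation in \eqref{avg} by Fourier series. The matrix at frequency $n\ne0$ is $-\nu n^2-\ii n\Gamma$. For $|n|\ge2$ it is invertible, with inverse $O(n^{-2})$. For $n=1$ its range is $\{z:\sum_al_az_a=0\}$, and $n=-1$ follows by conjugation.

Since $\Sigma'$ has mean zero, the first Fourier coefficient of $(\Phi_a'\Sigma')_a$ is a multiple of $\bar\zeta$. It lies in that range by \eqref{eig}. So the only solvability condition is $\mathcal C(f)=0$. The sum of the components of the solution satisfies the same equation as $\Sigma$, and hence equals $\Sigma$ up to a slow function. This proves the claim.

\medskip\noindent
\textit{Step 4 - Removing the obstruction.}
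Let $S_1,S_2,S_3$ be real slow functions, and add $\eps^nS_{a(i)}$ to $w^i$, where $n\ge1$. At order $\eps^n$ this changes $\cQ_\eps$ by a term $\mathcal T(S)\in\fA^N$, linear in $S$. Lower orders are unchanged. Introduce the six linearly independent constant vector fields
\[
\mathsf X_b=h_b\xi_b\sum_{j\text{ in group }b}\partial_{x^j_1},\qquad
\mathsf Y_b=\frac{h_b}{n_b}\sum_{j\text{ in group }b}\partial_{x^j_2}.
\]
In the group average of \eqref{Q}, the term $\langle\Lambda-H_2\rangle_a$ depends only on the $p^j_2$, so its variation is slow. For $j$ in group $b$, the variation of $H_1(p^j)$ is
\[
h_b\,\partial_{x^j_1}S_b+h_b^2\xi_b\Phi_b'\,\partial_{x^j_2}S_b .
\]
It follows that
\[
\langle\mathcal T(S)\rangle_a=-\sum_b\Gamma_{ab}\Phi_b'\,\mathsf Y_bS_b-\Phi_a'\sum_b\mathsf X_bS_b-\sum_b\Phi_b'\,\mathsf X_bS_a+\cdots .
\]
The omitted terms are slow or quadratic in $\Phi'$, so they have no first harmonic. Therefore
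\[
\mathcal C(\mathcal T(S))=-\frac{\ii\rho}2\sum_a\mathsf Z_aS_a,\qquad
\mathsf Z_a=\ii\nu\kappa_a\mathsf Y_a+\mathsf X_a+l_a\sum_b\zeta_b\mathsf X_b .
\]

We claim that $\sum_a\mathsf Z_aS_a=\Theta$ has a real slow solution for every complex slow $\Theta$. Take $S_3=0$. Real and imaginary parts give a $2\times2$ system with constant coefficients, whose determinant is
\[
\mathsf P=\re\mathsf Z_1\,\im\mathsf Z_2-\re\mathsf Z_2\,\im\mathsf Z_1 .
\]
The coefficient of $\mathsf X_1\mathsf Y_2$ in $\mathsf P$ is $(1+\kappa_1)\nu\kappa_2\ne0$. By the Malgrange--Ehrenpreis theorem \cite[Theorem 7.3.10]{Hor}, every nonzero differential operator with constant coefficients has a distributional fundamental solution. For $\mathsf P$ we can take it real.

Extend $\Theta$ from the box to a fixed compact set by a linear extension operator that is continuous on $C^\infty$. Convolve with the fundamental solution and apply the cofactor matrix. This solves the system. The solution is slow because a distribution has finite order on compact sets. The $\mathsf Z_a$ commute with permutations within groups, so by averaging we can take $S$ invariant when $\Theta$ is.

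\medskip\noindent
\textit{Step 5 - Iteration.}
We construct
\[
W^{(n)}=W^0+\sum_{j=1}^n\big(\eps^{j-1}S^{(j)}+\eps^jV^{(j)}\big),
\]
with $S^{(j)}$ slow and $V^{(j)}\in\fA^N$, such that the Taylor coefficients in $\eps$ of $\cQ_\eps(W^{(n)})$ of orders $1,\dots,n$ are slow. Here $M$ is held fixed. The coefficient of order zero vanishes by Step 2, since $\cQ_0$ does not see slow terms. All the coefficients belong to $\fA^N$.

Given $W^{(n-1)}$, let $f$ be the coefficient of order $n$. Step 4 gives $S^{(n)}$ with $\mathcal C(f+\mathcal T(S^{(n)}))=0$. Step 3 then gives $V^{(n)}$ such that $f+\mathcal T(S^{(n)})+\cL V^{(n)}$ is slow. This completes the induction.

Now take $n=k+1$ and $M=\log^2(1/\eps)$, and set
\[
w=\chi\,\eps\,W^{(n)}(t,\bx,\varphi/\eps).
\]
Let $\sigma\to0$, so that $\eps\to0$. Near the closure of $\{\psi<1\}$ we have $\chi=1$. There the slow part of $\cQ(w)$ is $O(\eps M^C)$ in $C^k$, and the Taylor remainder is $O(\eps^{n+1-k}M^C)$ in $C^k$. Elsewhere $\rho=\rho_0e^{-M}$ is smaller than every power of $\eps$. So there $w\to0$ in $C^{k+2}$, and $\cQ(w)\to\cQ(0)=0$ in $C^k$. This proves (a).

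\medskip\noindent
\textit{Step 6 - The motion of the players.}
On $[0,T/2]\times\cK''$ we have $\rho=\rho_0$. As $\sigma\to0$, the difference $p^i-(\xi_a\Phi_a',1/n_a)$ tends to zero uniformly there. So for small $\sigma$, the velocity of each player in group $a$ is within $C\eta_N$ of
\[
b_a=-DH(\xi_a\Phi_a',1/n_a),\qquad|b_a|\le1 .
\]
Motion with the velocities $b_a$ is a group translation, which keeps the initial set of Step 1 inside $\cK'$. Choose $\eta_N$ small in terms of $N$ and $\delta_N$, and then $\sigma$ small. With probability $1-o(1)$, the state then stays in $\cK''$ until time $T/2$, and each displacement differs from $\int b_a\,dt$ by $o(1)$.

By \eqref{Hid} and \eqref{eig}, for every value of the phase, the mean of the second components satisfies
\[
\sum_a\frac{n_a}N(b_a)_2\le-\frac12\sum_ah_a(\Phi_a')^2\le-\frac12\sum_a\sqrt{h_a}\,(\Phi_a')^2=-\frac{\rho_0^2}4 .
\]
Hence $\int\iota_2\,d(m^N_{\bX_{T/2}}-m_0)\le-\rho_0^2T/8+o(1)$ with probability $1-o(1)$. This proves (b) with $c=\rho_0^2T/(10\,\mathrm{Lip}\,\iota)$.
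\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Proposition \ref{prop:wave} with $k=N$, and apply Lemma \ref{lem:extend} to $\cQ(w)$. For large $N$ we obtain $\bar\sigma_N\in(0,1/N]$ such that, for each $\sigma\le\bar\sigma_N$, there are $w$ satisfying (b) and a smooth $R_N$, vanishing near $\cM$, with
\[
\cQ^i(w)(t,\bx)=R_N(t,x^i,m^N_\bx),\qquad\|R_N\|_N\le1/N .
\]
Here $\cQ(w)$ is extended by zero outside $\cK_N$. None of this depends on $F$. Fix a sequence $\sigma_N\le\bar\sigma_N$.

Let $F$ be admissible. Take $N$ so large that $m^N_\bx\in\cG$ for all $\bx\in\cK_N$. With $\Psi$ as in Lemma \ref{lem:slow} and $\sigma=\sigma_N$, define
\[
F^+=F-(\mathcal N[\Psi]+F)-R_N .
\]
Then $u^i=\Psi^i+w^i$ is an exact solution of \eqref{nash} on $[0,T]\times(\T^2)^N$, with costs $F^+$ and $G$. As $N\to\infty$ we have $F^+\to F$ in every norm $\|\cdot\|_k$. Also, $F^+$ vanishes on a set of the form \eqref{good}. So $F^+$ is admissible as soon as $\|F^+\|_2\le1$.

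We iterate this operation, starting from $F_0=0$. Fix $k_0\ge2$ and $\tau_0\in(0,1)$. Given $F_{n-1}$ and positive numbers $\tau_0,\dots,\tau_{n-1}$, choose $N_n>N_{n-1}$ so large that $F_n=F_{n-1}^+$ satisfies
\[
\|F_n-F_{n-1}\|_{k_0+n}\le2^{-n}\min(\tau_0,\dots,\tau_{n-1}).
\]
Then use continuous dependence for \eqref{nash} with $(N,\sigma)=(N_n,\sigma_{N_n})$ to choose $\tau_n>0$. We require that every smooth running cost within $\tau_n$ of $F_n$ in sup norm give a smooth solution whose gradient is within $\eta_{N_n}$ of that of the solution just built.

The sequence $F_n$ converges in every norm to a smooth $F$, with $\|F\|_{k_0}\le\tau_0$ and $\|F-F_n\|_0\le\tau_n$ for all $n$. Proposition \ref{prop:wave}(b) and Lemma \ref{lem:unique} give (iii) along $(N_n)$. The choice of $T$ gives (i) and the uniqueness in (ii). Finally $F(t,x,m_0)=0$ and $D_xG(x,m_0)=0$ for $x\in O$, so the constant paths solve \eqref{char} for $m_0$. This completes (ii). \qed

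\section{Proof of the convergence result}\label{sec:conv}

We prove Theorem \ref{thm:conv} with labels. Reverse time by $\tau=T-t$. Constants are independent of $N$, $\sigma$ and the labels.

\medskip\noindent
\textit{Step 1 - A fictitious player.}
Let $\alpha^j=-DH(D_ju^j)$ and $\mathcal A=\partial_\tau-\sigma\Delta-\alpha\cdot D$. The Nash system reads $\mathcal Au^i=\Lambda(D_iu^i)+F$.

We introduce an extra player at $y\in E$ whom the others ignore, and write $\nabla$ for the gradient in her position. Her value $V(\tau,y,\bx)$ solves
\[
\mathcal AV=\sigma\nabla\cdot\nabla V-H(\nabla V)+F(\cdot,y,m^N_\bx),\qquad V(0,y,\bx)=G(y,m^N_\bx).
\]
The pair $(u,V)$ is smooth for small $\tau$, and continues as long as the position gradients are bounded. Define
\[
\bar V=U(T-\tau,y,m^N_\bx),\qquad z=V-\bar V,\qquad\delta^i=u^i-V(\tau,y^i,\bx).
\]
The functions $z$ and $\delta^i$ are periodic and vanish at $\tau=0$. In expressions such as $(D_iV)(y^i)$, we differentiate before substituting $y=y^i$. Put
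\[
q^i=\nabla V(y^i),\qquad\rho^i=(D_iV)(y^i)+D_i\delta^i,\qquad\bar\alpha^i=-DH(\nabla\bar V(y^i)),
\]
so that $D_iu^i=q^i+\rho^i$.

Equation \eqref{master} says that $\partial_\tau\bar V=-H(\nabla\bar V)+\bar\alpha\cdot D\bar V+F$. Subtraction and the chain rule give
\begin{align}
\mathcal Az&=\sigma\nabla\cdot\nabla z-\big(H(\nabla V)-H(\nabla\bar V)\big)+S,\label{zeq}\\
\mathcal A\delta^i&=\mathcal B(q^i,\rho^i)+2\sigma(\nabla\cdot D_iV)(y^i)=:R^i,\label{deq}
\end{align}
where
\[
S=(\alpha-\bar\alpha)\cdot D\bar V+\sigma(\Delta+\nabla\cdot\nabla)\bar V,\qquad
\mathcal B(q,\rho)=H(q)-H(q+\rho)+DH(q+\rho)\cdot\rho .
\]
On bounded sets, $|\mathcal B|+|D_q\mathcal B|\le C|\rho|^2$ and $|D_\rho\mathcal B|\le C|\rho|$.

\medskip\noindent
\textit{Step 2 - Bounds on the sources.}
Let $k=d+3$, so that $H^k(E)\subset C^2(E)$. Sobolev norms are taken in $y$. Player indices are summed in $\ell^2$, unless an operator norm is indicated. Define nonnegative functions of $(\tau,\bx)$ by
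\begin{gather*}
\mathsf e^2=\|z\|_{H^{k+1}}^2+N\|Dz\|_{H^k}^2+N|D\delta|^2,\qquad
\mathsf f^2=N\|D^2z\|_{H^k}^2+N|D^2\delta|^2,\\
\mathsf g=\mathsf e+N^{-1}+N^{-1/2}\mathsf f .
\end{gather*}
We work on a time interval on which $\mathsf e\le1$.

Split $\rho^j=\bar\rho^j+\tilde\rho^j$, with $\bar\rho^j=N^{-1}D_mU(\cdot,y^j,m^N_\bx,y^j)$. Then $\max_j|\bar\rho^j|+|D\bar\rho|_\op\le C/N$. The other part is $\tilde\rho^j=(D_jz)(y^j)+D_j\delta^j$, and
\[
D_l\tilde\rho^j=\mathbf 1_{l=j}(\nabla D_jz)(y^j)+(D_lD_jz)(y^j)+D_lD_j\delta^j .
\]
Sobolev's inequality gives $|\tilde\rho|\le CN^{-1/2}\mathsf e$ and $|D\tilde\rho|\le CN^{-1/2}(\mathsf e+\mathsf f)$.

The Jacobian of $(\nabla z(y^j))_j$ is the sum of two matrices. One is block diagonal, with blocks $O(\mathsf e)$. The other is $((\nabla D_lz)(y^j))_{jl}$, whose Hilbert--Schmidt norm is at most $C\sqrt N\|Dz\|_{H^k}\le C\mathsf e$. The Jacobian of $(\nabla\bar V(y^j))_j$ has bounded operator norm. Altogether,
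\begin{equation}\label{bounds}
\begin{gathered}
|\rho|\le CN^{-1/2},\qquad\max_j\big(|\rho^j|+|\alpha^j-\bar\alpha^j|\big)\le C(\mathsf e+N^{-1}),\\
|Dq|_\op+|D\bar\alpha|_\op\le C,\qquad|D\rho|_\op+|D(\alpha-\bar\alpha)|_\op\le C\mathsf g .
\end{gathered}
\end{equation}

In every Sobolev norm in $y$, the functions $D_j\bar V$ and $D_j\Delta\bar V$ are $O(1/N)$, and $D_lD_j\bar V=O(N^{-1}\mathbf 1_{l=j}+N^{-2})$. With \eqref{bounds} this gives
\begin{equation}\label{Sb}
\|S\|_{H^{k+1}}+\sqrt N\|DS\|_{H^k}\le C(\mathsf g+\sigma).
\end{equation}
In the same way,
\begin{equation}\label{Rb}
\begin{split}
\sqrt N|DR|&\le C\sqrt N|\rho|\Big(\max_j|\rho^j|\,|Dq|_\op+|D\rho|_\op\Big)+C\sigma\sqrt N\big(\|DV\|_{H^k}+\|D^2V\|_{H^k}\big)\\
&\le C(\mathsf g+\sigma+\sigma\mathsf f).
\end{split}
\end{equation}

\medskip\noindent
\textit{Step 3 - The maximum principle.}
Let $\partial$ be a first derivative in $y$ or in $\bx$. Then
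\[
\partial\big(H(\nabla V)-H(\nabla\bar V)\big)=DH(\nabla V)\cdot\nabla\partial z+\big(DH(\nabla V)-DH(\nabla\bar V)\big)\cdot\nabla\partial\bar V .
\]
For the first term we use the standard commutator bound $|\langle f,b\cdot\nabla f\rangle_{H^k}|\le C\|b\|_{H^k}\|f\|_{H^k}^2$. The second has $H^k$ norm at most $C\mathsf e$ for a derivative in $y$, and at most $C\mathsf e/N$ for a derivative in $\bx$. So the Hamiltonian term in \eqref{zeq} contributes at most $C\mathsf e^2$ to $\mathcal A(\mathsf e^2)$.

The term $\sigma\nabla\cdot\nabla z$ contributes a nonpositive amount. Commuting $D$ with $\mathcal A$ contributes at most $2|D\alpha|_\op\mathsf e^2\le C\mathsf e\mathsf g$. Using \eqref{Sb} and \eqref{Rb}, we obtain
\[
\mathcal A(\mathsf e^2)+2\sigma\mathsf f^2\le C\mathsf e\,(\mathsf g+\sigma+\sigma\mathsf f)
\le2\sigma\mathsf f^2+C\Big(1+\frac1{N\sigma}\Big)\mathsf e^2+C\Big(\sigma+\frac1N\Big)^2 .
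\]
The maximum principle gives $\mathsf e\le C(\sigma+1/N)\exp(C/(N\sigma))$. If this is at most $1/2$, the condition $\mathsf e\le1$ never fails. The gradients then stay bounded, and the solution extends to $[0,T]$.

Finally $|R^i|\le C(\sigma+1/N)$, so $|\delta^i|\le C(\sigma+1/N)$ by \eqref{deq}. The two errors in the theorem are $z(y^i)+\delta^i$ and $\nabla z(y^i)+\rho^i$, so the estimate follows from \eqref{bounds}. For the last assertion, note that $\omega\le C\sigma_N$ when $\sigma_N\ge1/N$, and that $\omega\le N^{-1+o(1)}$ otherwise. \qed

\section{Games with labelled players}\label{sec:labels}

In this section we prove Theorem \ref{thm:sharp}.

\subsection{An exact reduction}

Let $\gamma\in(0,1]$ and let $\lambda$ be a positive integer. We look for a solution of \eqref{nash}, with $F=0$, of the form
\begin{equation}\label{ansatz}
u^i=-\frac{2\gamma}N\sum_j\sin(\theta_i-\theta_j)\,x^j+\frac\gamma\lambda\,W\Big(\gamma\lambda(T-t),\ \theta_i+\lambda\sum_jx^j\Big),
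\end{equation}
where $W(s,y)$ is $2\pi$-periodic in $y$. Write
\[
p=W',\qquad h=\gamma^{-1}H'(\gamma p),\qquad\Lambda_\gamma(p)=\gamma^{-2}\Lambda(\gamma p),\qquad\nu=\sigma N\lambda/\gamma .
\]
The labels form a subgroup of $\T$. Substitution therefore shows that \eqref{nash} holds if
\begin{equation}\label{red}
\partial_sW=\nu W''+\Lambda_\gamma(p)-\mathcal Jh-p\,(N\hat h_0+\mathcal Rh).
\end{equation}
Here $\mathcal Jh=-\frac2N\sum_j\sin\theta_j\,h(\cdot-\theta_j)$. It multiplies the Fourier coefficient $\hat h_n$ by $\pm\ii$ if $n\equiv\pm1\pmod N$, and by zero otherwise. The expression $N\hat h_0+\mathcal Rh$ is $\sum_jh(\cdot-\theta_j)$. So $\mathcal R$ multiplies $\hat h_n$ by $N$ if $n\in N\mathbb Z\setminus\{0\}$, and by zero otherwise. In particular, $\mathcal R$ costs one derivative, uniformly in $N$.

\begin{lemma}\label{lem:amp}
There are $\gamma,\eps_0,C>0$ and $N_0$, depending only on $H$, with the following property. Let $N\ge N_0$, let $\nu=1-\eps$ with $0<\eps\le\eps_0$, and let $0<\eta\le\sqrt\eps$. Then the solution of \eqref{red} with
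\[
W(0,y)=2\eta\sin y+\tfrac14\eta^2\cos2y
\]
is smooth for all $s\ge0$. With $A=\hat p_1$, it satisfies
\[
\|p-2\re(Ae^{\ii y})\|_{H^1}\le C|A|^2,\qquad|A|^2\le8\eps,\qquad
|A|^2\ge\eps\ \text{ for }s\ge\frac2\eps\log\frac1\eta .
\]
\end{lemma}

\begin{proof}
A time-dependent translation in $y$ removes the term $N\hat h_0\,p$ and does not affect the conclusions. So we drop that term. Write
\[
p=P+Q+v,\qquad P=2\re(Ae^{\ii y}),\qquad Q=2\re\big(\tfrac\ii4A^2e^{2\ii y}\big).
\]
Then $v$ has only frequencies $|n|\ge2$, and $v(0)=0$, $A(0)=\eta$. Also $Q''+(P^2/2)'=0$. For some $\delta\le1$ to be chosen, we work as long as
\begin{equation}\label{cone}
\|v'\|_{L^2}\le\delta|A|^2,\qquad0<|A|^2\le9\eps\le1 .
\end{equation}
Constants are independent of $N,\gamma,\delta,\eps,\eta$.

Taylor's formula gives
\[
\Lambda_\gamma(p)=\tfrac12p^2+\gamma p^3g_1(p),\qquad h=p+\tfrac12\gamma H'''(0)p^2+\gamma p^3g_2(p),
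\]
with $g_1,g_2$ smooth uniformly in $\gamma$. Let $h^\sharp$ be the part of $h$ with frequencies $|n|\ge3$. The functions $P$, $Q$ and $P^2$ do not contribute to it. Product estimates then give
\begin{equation}\label{hi}
\|h^\sharp\|_{H^j}\le C\big(\|v\|_{H^j}+|A|^3\big),\qquad j=1,2 .
\end{equation}

The first Fourier coefficient of $p^2/2$ is $\frac\ii4|A|^2A+O(\delta|A|^3)$. That of $p\,\mathcal Rh$ is at most $C|A|\,\|h^\sharp\|_{H^1}$. Differentiating \eqref{red} in $y$ and taking the first coefficient, we find
\[
\dot A=\eps A-\tfrac14|A|^2A+O\big((\gamma+\delta+|A|)|A|^3\big).
\]
Fix $\gamma$ and $\delta$ small, and then $\eps_0$ small, so that
\begin{equation}\label{logA}
\eps-\tfrac38|A|^2\le\frac d{ds}\log|A|\le\eps-\tfrac18|A|^2,\qquad|\dot A|\le C\eps|A| .
\end{equation}

Let $\Pi$ be the projection on frequencies $|n|\ge2$. Then $\partial_sv=\nu v''+f'$, where
\[
f=\Pi\big[\Lambda_\gamma(p)-\tfrac12P^2-\mathcal Jh-p\,\mathcal Rh\big]-\eps Q'-\partial_y^{-1}\partial_sQ .
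\]
The function $\Pi\mathcal Jh$ has only frequencies $|n|\ge N-1$. By \eqref{hi},
\[
\|f'\|_{L^2}\le C(\eps+|A|)|A|^2+C\big(N^{-1}+|A|\big)\|v''\|_{L^2}.
\]
For $N_0$ large and $\eps_0$ small, the diffusion absorbs the last term, and
\[
\frac d{ds}\|v'\|_{L^2}^2\le-\|v'\|_{L^2}^2+C\eps|A|^4 .
\]
Suppose that $\|v'\|_{L^2}=\delta|A|^2$ at some time. By \eqref{logA}, the derivative of $\|v'\|_{L^2}^2-\delta^2|A|^4$ at that time is at most $(C\eps-\delta^2)|A|^4$. This is negative for small $\eps_0$. Also \eqref{logA} keeps $|A|^2$ in $(0,8\eps]$. So \eqref{cone} persists.

For fixed $N$, equation \eqref{red} is semilinear and $p$ stays bounded, so the solution is global. Finally $\frac d{ds}\log|A|\ge\eps/2$ whenever $|A|^2\le\eps$, which gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\textit{Step 1 - The terminal cost.}
Fix a small $\eps_*\in(0,\eps_0)$, and for large $N$ set
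\[
\lambda_N=\Big\lfloor\frac{(1-\eps_*)\gamma}{N\sigma_N}\Big\rfloor,\qquad
\eta_N=\exp\Big(-\sqrt{\lambda_N\log(N\lambda_N)}\Big).
\]
The corresponding $\eps=1-\nu$ tends to $\eps_*$. By hypothesis $\lambda_N/\log N\to\infty$. Hence
\begin{equation}\label{eta}
\log(1/\eta_N)=o(\lambda_N),\qquad\sum_N\eta_N(N\lambda_N)^k<\infty\quad\text{for every }k .
\end{equation}

Let $\chi$ be smooth and supported in $[-1,1]$, with $0\le\chi\le1=\chi(0)$. Let $\phi:\mathbb C\to\mathbb C$ be smooth with compact support and $|\phi|\le1$. We take $\phi(z)=z$ for $|z|=1$ and $\phi(z)=0$ for $|z|\le3/4$. Define
\[
Z_N(m)=\prod_{j=1}^N\phi\Big(N\int\chi\big(N^3(\theta'-2\pi j/N)\big)\,e^{\ii\lambda_Nx'}\,m(dx',d\theta')\Big),
\]
where differences of labels are taken in $(-\pi,\pi]$. This function is smooth, with $\|Z_N\|_k\le(N\lambda_N)^{C_k}$. For the $N$-player empirical measure it equals $\exp(\ii\lambda_N\sum_jx^j)$.

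For the empirical measure of $N'\ne N$ players, $Z_N$ vanishes. Indeed, if $N'<2N$, every label is at distance at least $2\pi/(NN')>N^{-3}$ from $2\pi/N$, so the first factor is zero. If $N'\ge2N$, each argument of $\phi$ has modulus at most $1/2+N^{-2}$.

Summing over all large $N$, we set
\[
G(\theta,m)=-2\gamma\int\sin(\theta-\theta')\,x'\,dm+\sum_N\frac\gamma{\lambda_N}\Big(2\eta_N\im(e^{\ii\theta}Z_N)+\frac{\eta_N^2}4\re(e^{2\ii\theta}Z_N^2)\Big).
\]
By \eqref{eta} this has the form \eqref{labelG}. It does not depend on the player's own position, which gives (i). For each large $N$, the solution of the Nash system is \eqref{ansatz}, with $W$ from Lemma \ref{lem:amp} and $\eta=\eta_N$.

\medskip\noindent
\textit{Step 2 - Values and controls.}
By Lemma \ref{lem:amp} and \eqref{eta}, we have $\eps\le|A|^2\le8\eps$ for $t\le T-o(1)$. Averaging \eqref{red} in $y$, and using \eqref{hi}, gives
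\[
\frac d{ds}\widehat W_0=|A|^2+O(|A|^3)\ge\tfrac12|A|^2
\]
if $\eps_*$ is small. Since $W-\widehat W_0$ is bounded and $\lambda_N\to\infty$,
\[
u^i(0,\bx)-G(\theta_i,m^N_\bx)\ge\tfrac12\gamma^2\eps_*T-o(1)
\]
uniformly in $i$ and $\bx$. This is (ii).

The mean control is a Riemann sum of $-\gamma h$, and $h$ is bounded in $H^1$. Therefore, uniformly in $\bx$,
\[
\frac1N\sum_i\alpha^i=-\gamma\hat h_0+O(1/N)=-\gamma^2H'''(0)|A|^2+O(|A|^3)+O(1/N).
\]
If $H'''(0)\ne0$ and $\eps_*$ is small, integration in time gives (iii). \qed

\appendix

\section{The first-order master equation on a short horizon}

Short-time solvability is due to Gangbo and \'Swi\k{e}ch \cite{GS} and Mayorga \cite{Mayorga}. We need derivatives of all orders on one time interval, so we include the argument. For given $(t,m)$, consider the system
\begin{equation}\label{char}
\begin{gathered}
X_s(x)=x-\int_t^sDH(P_{s'}(x))\,ds',\qquad\mu_s=(X_s)_\#m,\\
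P_s(x)=D_xG(X_T(x),\mu_T)+\int_s^TD_xF(s',X_{s'}(x),\mu_{s'})\,ds' .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:short}
Let Assumption \ref{ass} hold, with $\|F\|_2+\|G\|_2\le R$. There is $T_0=T_0(d,H,R)>0$ such that the following hold for $T\le T_0$. The system \eqref{char} has a unique bounded measurable solution $P$ on any Borel set of starting points that carries $m$. The function
\[
U(t,x,m)=\int_t^T\big(\Lambda(P_s(x))+F(s,X_s(x),\mu_s)\big)ds+G(X_T(x),\mu_T)
\]
is a smooth solution of \eqref{master}. For $t=0$, the flow $(\mu_s)$ is the unique MFE from $m$.
\end{proposition}

\begin{proof}
For small $T$, the system defines a map on $P$ that is a $1/2$-contraction in sup norm. The same is true when the flow $\mu$ is frozen. Minimizing paths exist for every flow, and they satisfy the frozen system. So they are unique and are characterized by it. This proves the first and last claims.

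Rescale $[t,T]$ to $[0,1]$, and let $P^n$ be the Picard iterates from $P^0=0$. They are smooth in $(t,x,m)$. Let $\partial$ be a derivative of total order $k$ that contains $j$ measure derivatives. By the chain rule, $\partial P^{n+1}$ is a sum of two parts. The first is linear in $\partial P^n$, with norm at most $1/2$. The second involves only derivatives of $P^n$ of order less than $k$, or of order $k$ with fewer than $j$ measure derivatives. By induction on $(k,j)$, every derivative is bounded uniformly in $n$. The Arzel\`a--Ascoli theorem shows that $P$ is smooth, and hence so is $U$.

Differentiating $U$ in $x$ and integrating by parts gives $D_xU=P_t$. By uniqueness in \eqref{char},
\[
U(t,x,m)=\int_t^s\big(\Lambda(P_{s'}(x))+F(s',X_{s'}(x),\mu_{s'})\big)ds'+U(s,X_s(x),\mu_s).
\]
Differentiating at $s=t$ gives \eqref{master}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMM} M. Bansil, A. R. M\'esz\'aros and C. Mou, \emph{Global well-posedness of displacement monotone degenerate mean field games master equations}, SIAM J. Control Optim. 63 (2025).

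\bibitem{BH} E. Bayraktar and H. Horikawa, \emph{Quantitative convergence rates for extended mean field games with volatility control}, arXiv:2601.07028.

\bibitem{BS} A. Bressan and W. Shen, \emph{Semi-cooperative strategies for differential games}, Internat. J. Game Theory 32 (2004); and \emph{Small BV solutions of hyperbolic noncooperative differential games}, SIAM J. Control Optim. 43 (2004).

\bibitem{BCR} R. Buckdahn, P. Cardaliaguet and C. Rainer, \emph{Nash equilibrium payoffs for nonzero-sum stochastic differential games}, SIAM J. Control Optim. 43 (2004).

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The master equation and the convergence problem in mean field games}, Ann. of Math. Stud. 201, Princeton University Press, 2019.

\bibitem{CRa} P. Cardaliaguet and C. Rainer, \emph{An example of multiple mean field limits in ergodic differential games}, NoDEA 27 (2020).

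\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic theory of mean field games with applications I}, Springer, 2018.

\bibitem{CJR} M. Cirant, J. Jackson and D. F. Redaelli, \emph{A non-asymptotic approach to stochastic differential games with many players under semi-monotonicity}, preprint, 2025.

\bibitem{CR} M. Cirant and D. F. Redaelli, \emph{A priori estimates and large population limits for some nonsymmetric Nash systems with semimonotonicity}, preprint, 2024.

\bibitem{FS} M. Fischer and F. J. Silva, \emph{On the asymptotic nature of first order mean field games}, arXiv:1903.03602.

\bibitem{GM} W. Gangbo and A. R. M\'esz\'aros, \emph{Global well-posedness of master equations for deterministic displacement convex potential mean field games}, Comm. Pure Appl. Math. 75 (2022).

\bibitem{GS} W. Gangbo and A. \'Swi\k{e}ch, \emph{Existence of a solution to an equation arising from the theory of mean field games}, J. Differential Equations 259 (2015).

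\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006).

\bibitem{JT} J. Jackson and L. Tangpi, \emph{Quantitative convergence for displacement monotone mean field games with controlled volatility}, arXiv preprint, April 2023.

\bibitem{JMR} J.-L. Joly, G. M\'etivier and J. Rauch, \emph{Coherent and focusing multidimensional nonlinear geometric optics}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).

\bibitem{Lacker} D. Lacker, \emph{On the convergence of closed-loop Nash equilibria to the mean field game limit}, Ann. Appl. Probab. 30 (2020).

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).

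\bibitem{Mayorga} S. Mayorga, \emph{Short time solution to the master equation of a first order mean field game}, J. Differential Equations 268 (2020).

\bibitem{Plis} A. Pli\'s, \emph{A smooth linear elliptic differential equation without any solution in a sphere}, Comm. Pure Appl. Math. 14 (1961).

\bibitem{Siv} G. I. Sivashinsky, \emph{Nonlinear analysis of hydrodynamic instability in laminar flames I}, Acta Astronautica 4 (1977).

\end{thebibliography}

\end{document}
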